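# Tight Competitive Bounds for Online Matching on Random Streams of Unknown Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online matching when the edges of an unknown graph arrive in uniformly random order. The known algorithms that beat the greedy ratio $1/2$ by a constant need the number $m$ of edges, or timestamps that play the same role. Without this information, the optimal ratio was only known to lie between $1/2$ and $2/3$. We prove that it is $1/2$, for randomized and for fractional algorithms, already on bipartite graphs. For fractional matching we also determine the rate of convergence. The optimal ratio is $1/2+\Theta(1/\log N)$, where $N$ may be the number of vertices, the maximum degree, or the factor within which $m$ is known.

## 1 Introduction

We consider maximum matching under edge arrivals. The vertices are known, the edges are revealed one by one, and the algorithm irrevocably accepts or rejects each edge while keeping a matching. Its *competitive ratio* is the fraction of the offline optimum that it guarantees in expectation. In the *fractional* version, each edge receives an irrevocable weight, and the weights at every vertex must sum to at most one.

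The greedy algorithm has ratio $1/2$. Gamlath, Kapralov, Maggiori, Svensson and Wajc [7] showed that no algorithm does better when an adversary chooses both the graph and the order. There are two natural ways around this barrier. One is to restrict the graph. For example, Bosek, Gutowski, Putra and Zych-Pawlewicz [2] proved that the optimal ratio on forests is $4/7$. The other is to allow all graphs and make the order uniformly random.

Random order does not help the greedy algorithm [5]. Guruganesh and Singla [8] nevertheless beat $1/2$ by a constant, and Feng, Li and Yang [6] recently reached $0.5445$. Both algorithms change their behavior after a fixed fraction of the input, so they must know how far the input has progressed. In the adversarial model the algorithm has no such knowledge, and it has to be competitive whenever the input stops. If we change only the order, the best known bounds are $1/2$ from below and $2/3$ from above [8, 6].

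We close this gap. Random order alone gives no constant advantage over the greedy algorithm. It does increase the vanishing advantage of fractional algorithms exponentially. On $n$ vertices, this advantage is $\Theta(1/n)$ in adversarial order [14], and we show that it is $\Theta(1/\log n)$ in random order.

**Our results.** Edges arrive in uniformly random order in all three statements.

**Theorem 1.** *For every $N\ge2$, there is a deterministic fractional matching algorithm with competitive ratio $1/2+\Omega(1/\log N)$ in each of the following settings:*

*(a) the maximum degree is at most $N$, and nothing is known about $m$;*

*(b) the graph is arbitrary, and the algorithm is given $m_0$ with $m_0\le m\le Nm_0$.*

**Theorem 2.** *There is a constant $C$ such that, for every $N\ge2$, no randomized or fractional matching algorithm is $(1/2+C/\log N)$-competitive on bipartite graphs with at most $N$ vertices and at most $N$ edges.*

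The graphs of Theorem 2 satisfy both promises of Theorem 1, with $m_0=1$. Hence the two theorems match.

**Corollary 3.** *If $m$ is unknown, the greedy ratio $1/2$ is optimal for randomized and for fractional matching. The optimal fractional ratio is $1/2+\Theta(1/\log N)$ on graphs with $N$ vertices, on graphs of maximum degree $N$, and when $m$ is known within a factor $N$.*

We do not optimize constants. Our algorithm is fractional, so for integral matchings we determine the limit $1/2$ but not the rate of convergence.

**Outline.** Section 2 discusses earlier work, and Section 3 fixes the model. Section 4 presents and analyzes the algorithm. Section 5 proves the hardness.

## 2 Related work

Online matching was introduced by Karp, Vazirani and Vazirani [10], who obtained the optimal ratio $1-1/e$ for one-sided vertex arrivals. Buchbinder, Jain and Naor [3] gave a primal-dual analysis for the fractional problem, in which the weight of each edge is divided unequally between its endpoints. Wang and Wong [15] extended this method to general vertex arrivals. Our analysis uses the same method.

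For adversarial edge arrivals and maximum degree $\Delta$, Buchbinder, Segev and Tkach [4] obtained the fractional ratio $1/2+2^{-O(\Delta)}$. Gamlath et al. [7] proved the upper bound $1/2+1/(2\Delta+2)$. Wajc [14] showed that the optimal fractional ratio on $n$ vertices is $1/2+\Theta(1/n)$, which is the adversarial counterpart of Corollary 3. Bosek et al. [2] settled the problem on forests with an algorithm defined by a *cover function*. For setting (a), we use their algorithm with a different cover function.

For random order, the closest work is that of Guruganesh and Singla [8] and of Feng, Li and Yang [6]. When $m$ is known, the optimal ratio lies between $0.5445$ and $0.6964$ on general graphs, and between $0.5535$ and $0.7043$ on bipartite graphs [6]. Their algorithm also works when each edge carries an independent uniform timestamp in $[0,1]$. The bound $2/3$ for unknown $m$ comes from hiding which of several graphs of different sizes is being presented [8]. An unknown horizon is also known to cost a logarithmic factor in weighted allocation problems [1].

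Our hard instance starts from three known ideas: hiding the length as in [8], the half graph and its linear-programming certificate from [7], and the fact that dense parts of a graph appear first in a random order [5]. We express the certificate through the stage values and cover weights of [2]. The additional ingredient, which gives the tight rate, is to let the vertices move along the half graph by hidden heavy-tailed random walks.

## 3 Preliminaries

Graphs are finite and simple. A *fractional matching* assigns weights $x_e\ge0$ to the edges so that every *load* $\ell_v=\sum_{e\ni v}x_e$ is at most one. Its value is $\sum_e x_e$. A matching is the special case with weights in $\{0,1\}$. We write $\mathrm{OPT}(G)$ for the size of a maximum matching of $G$.

The adversary fixes a graph $G=(V,E)$ with $m$ edges, which then arrive in a uniformly random order $e_1,\dots,e_m$. The algorithm knows $V$ and any stated promise about $G$. It chooses the weight of $e_k$ at *step* $k$, using only $e_1,\dots,e_k$ and its own random bits. It is *$c$-competitive* if its final value satisfies $\mathbb E[\mathrm{ALG}]\ge c\cdot\mathrm{OPT}(G)$ for every $G$ that satisfies the promise.

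Besides Kőnig's theorem, we use three classical facts.

- **Rényi [12].** For a uniformly random permutation $\pi$ of $\{1,\dots,m\}$, the events "$\pi(k)<\pi(i)$ for all $i<k$" are independent and have probabilities $1/k$.
- **Harris [9].** Two coordinatewise nondecreasing functions of independent real random variables have nonnegative covariance, whenever the expectations involved exist.
- **Kingman [11].** If $Z_1,Z_2,\dots$ are i.i.d. with mean $-\delta<0$ and variance $\sigma^2$, then $\mathbb E\sup_{q\ge0}(Z_1+\dots+Z_q)\le\sigma^2/(2\delta)$.

## 4 Fractional algorithm

The algorithm has two integer parameters, $s\ge1$ and $k_0\ge0$. Put
$$\eta=2^{-20}/s,\qquad \theta=8\eta,\qquad \varepsilon=32\eta^2=2^{-35}/s^2,$$
and define
$$f(a,b)=a+b-\theta ab\qquad\text{for }a,b\in[0,1].$$
Both partial derivatives of $f$ lie in $[1-\theta,1]$, and $f(1,b)\ge1$.

The first $k_0$ steps form the *warm-up*. Let $c_k=15/16$ for $k\le k_0$, and $c_k=1$ otherwise. The *match function* of step $k$ is
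$$\chi_k(a,b)=\min\{x\in[0,1-\max\{a,b\}]: f(a+x,b+x)\ge c_k\}.$$

> **Algorithm 1.** Start with $\ell_v=0$ for all $v\in V$. When $e_k=uv$ arrives, give it the weight $x_k=\chi_k(\ell_u,\ell_v)$, and add $x_k$ to both $\ell_u$ and $\ell_v$.

For $k_0=0$, this is the algorithm of [2] with the cover function $\psi(a)=\frac12\bigl(1+a-\frac{1-a}{1-\theta a}\bigr)$.

The analysis divides each weight between the two endpoints and slightly favors the one with the larger load. This bias grows over time. As a result, a vertex earns a surplus if its load rises slowly, and also if its load rises in large jumps. The remaining case is a fast rise through many small jumps, and random order makes that case unlikely.

**Lemma 4.** *Algorithm 1 maintains a fractional matching. If $e_k=uv$ arrives when its endpoints have loads $a$ and $b$, then:*

1. *$f(\ell_u,\ell_v)\ge c_k$ after step $k$ and at all later times;*
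2. *$x_k\ge(c_k-f(a,b))/2$;*
3. *if $x_k>0$, then $f(a+x_k,b+x_k)=c_k$.*

*Proof.* The set defining $\chi_k(a,b)$ is closed and contains $1-\max\{a,b\}$. So the minimum exists, and loads stay in $[0,1]$. The first claim holds because $f$ is increasing and loads never decrease. The second holds because $f(a+x,b+x)\le f(a,b)+2x$. The third follows from continuity and minimality. ∎

We now define the division of the weights. It is used only in the analysis, so it may depend on $m$. Partition the steps into *windows*
$$W_j=\{k: me^{-js}<k\le me^{-(j-1)s}\}\quad(1\le j\le s),\qquad W_{s+1}=\{k:k\le me^{-s^2}\}.$$
For $k\in W_j$, let $\eta_k=\eta\,(2-\frac{j-1}{s})$. Then $\eta_k\in[\eta,2\eta]$, and $\eta_k$ grows by at least $\eta/s$ whenever $k$ enters a later window.

Fix a vertex $v$. Sums over $k$ below range over the steps at which an edge incident to $v$ arrives. Let $a_k$ be the load of $v$ just before such a step, and let $b_k$ be the load of the other endpoint at that moment. The *share* of $v$ is
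$$\alpha_v=\sum_k x_k\cdot\frac{1+\eta_k(a_k-b_k)}2 .$$
Shares are nonnegative, and $\sum_v\alpha_v=\mathrm{ALG}$.

Write $\ell$ for the final load of $v$. For $z\in(0,\ell]$, let $\eta_v(z)=\eta_k$, where $k$ is the step with $a_k<z\le a_k+x_k$. This function is nondecreasing. Put $\bar\eta_v=\eta_v(\min\{\ell,1/2\})$, and define the *surplus*
$$S(v)=\int_0^\ell(\eta_v(z)-\bar\eta_v)(2z-1)\,dz+\eta\sum_kx_k^2+\eta\sum_k(1-c_k)x_k. \tag{1}$$
The integrand is nonnegative, and so are all three terms. If $\ell=0$, we set $S(v)=0$.

**Lemma 5.** *Every vertex $v$ with final load $\ell$ satisfies*
$$2\alpha_v\ge\ell-2\eta\,\ell(1-\ell)+S(v)-\varepsilon/2 .$$

*Proof.* We may assume $\ell>0$. Consider a step with $x_k>0$, and write $a'=a_k+x_k$ and $b'=b_k+x_k$. Lemma 4 gives $a'+b'=c_k+\theta a'b'$, so
$$a_k-b_k=2a'-(a'+b')\ge(2a'-1)+(1-c_k)-\theta .$$
Moreover, $x_k(2a'-1)=\int_{a_k}^{a'}(2z-1)\,dz+x_k^2$. Multiplying the first inequality by $\eta_kx_k$ and summing gives
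$$2\alpha_v-\ell\ge\int_0^\ell\eta_v(z)(2z-1)\,dz+\eta\sum_kx_k^2+\eta\sum_k(1-c_k)x_k-2\eta\theta .$$
The right-hand side equals $S(v)-\bar\eta_v\,\ell(1-\ell)-\varepsilon/2$, and $\bar\eta_v\le2\eta$. ∎

Next we identify the steps that cause large jumps. Let $\beta_v(k)$ be the minimum of $1$ and the values $b_i$ for $i\le k$. We call step $k$ a *record* of $v$ if $\beta_v(k)<\beta_v(k-1)$. A vertex $v$ is *good* if:

- **(G1)** each of $W_1,\dots,W_s$ contains fewer than $8s$ records of $v$;
- **(G2)** every edge at $v$ that arrives in $W_{s+1}$ arrives during the warm-up.

The next lemma holds even though the loads of the neighbors change with the arrival order.

**Lemma 6.** *Every vertex $v$ satisfies (G1) with probability at least $31/32$.*

*Proof.* Just before step $k$, call an unrevealed edge $vz$ *critical* if the current load of $z$ is smaller than $\beta_v(k-1)$. Let $D_k$ be the number of critical edges. Loads increase and $\beta_v$ decreases, so the set of critical edges can only shrink.

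List the $m-k+1$ unrevealed edges with the critical ones first, sorted by nondecreasing load of the other endpoint. Break all ties by a fixed rule. Let $J_k$ be the position of $e_k$ in this list. The list depends only on $e_1,\dots,e_{k-1}$. Thus the variables $J_k$ are independent, and $J_k$ is uniform on $\{1,\dots,m-k+1\}$.

Step $k$ is a record exactly when $J_k\le D_k$. In that case, only edges listed before $e_k$ can remain critical, so $D_{k+1}<J_k$. Otherwise $D_{k+1}\le D_k<J_k$. Hence a record at step $k$ implies $J_k\le D_k<\min_{i<k}J_i$.

Define a uniformly random permutation $\pi$ by letting $\pi(k)$ be the $J_k$-th smallest unused number. Let $p=\min_{i<k}\pi(i)$. All numbers below $p$ are unused. So $\pi(k)=J_k$ if $J_k<p$, and $\pi(k)>p$ otherwise. By induction, $p=\min_{i<k}J_i$. Every record of $v$ is therefore a left-to-right minimum of $\pi$.

Let $R_j$ count these minima in $W_j$, for $j\le s$. By Rényi's theorem,
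$$\mathbb E\,2^{R_j}=\prod_{k\in W_j}(1+1/k)\le e^{s+1}.$$
Thus $\Pr[R_j\ge8s]\le e^{s+1}2^{-8s}\le32^{-s}$. A union bound gives failure probability at most $s\cdot32^{-s}\le1/32$. ∎

**Lemma 7.** *A good vertex $v$ with final load at least $7/8$ has $S(v)\ge2^{-13}\eta/s=4\varepsilon$.*

*Proof.* We first observe that
$$f(\ell_v,\beta_v)\le1\quad\text{at all times.} \tag{2}$$
Initially $f(0,1)=1$. A step that adds no weight to $v$ can only lower $\beta_v$. After a step with $x_k>0$, we have $f(\ell_v,\beta_v)\le f(a_k+x_k,b_k+x_k)=c_k\le1$.

If $k>k_0$ is a record, then (2) and Lemma 4 give
$$x_k\ge\frac{f(a_k,\beta_v(k-1))-f(a_k,\beta_v(k))}2\ge\frac{\beta_v(k-1)-\beta_v(k)}3. \tag{3}$$

Let $k_1$ and $k_2$ be the steps at which the load of $v$ first becomes at least $1/2$ and at least $3/4$, respectively. There are three cases.

- **$k_1\le k_0$.** The vertex receives load at least $1/2$ during the warm-up. The last term of (1) is then at least $\eta/32$.

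- **$k_1$ and $k_2$ lie in different windows.** Then $\eta_v(z)-\bar\eta_v\ge\eta/s$ for $z\ge3/4$. The first term of (1) is at least
$$\frac\eta s\int_{3/4}^{7/8}(2z-1)\,dz=\frac{5\eta}{64s}.$$

- **$k_1>k_0$, and $k_1,k_2$ lie in the same window.** By (G2), this window is not $W_{s+1}$.

  If $\beta_v(k_1-1)\le3/8$, some earlier step had $a_k<1/2$ and $b_k\le3/8$. By Lemma 4, it had $x_k\ge1/32$. The middle term of (1) is then at least $\eta/1024$.

  Otherwise, apply (2) after step $k_2$ to get $\beta_v(k_2)\le\frac1{4(1-\theta)}<0.275$. So $\beta_v$ drops by more than $1/10$ during steps $k_1,\dots,k_2$. By (G1), this takes fewer than $8s$ records. By (3), their weights sum to at least $1/30$. By Cauchy–Schwarz, the middle term of (1) is at least $\eta/(7200s)$.

Each of these bounds is at least $2^{-13}\eta/s$. ∎

We can now prove the guarantee, which we restate.

**Theorem 1.** *For every $N\ge2$, there is a deterministic fractional matching algorithm with competitive ratio $1/2+\Omega(1/\log N)$ if (a) the maximum degree is at most $N$, or (b) the algorithm is given $m_0$ with $m_0\le m\le Nm_0$.*

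*Proof.* In setting (a), take $k_0=0$ and $s=\lceil\sqrt{\ln(32N)}\,\rceil$. A given vertex has an edge in $W_{s+1}$ with probability at most $Ne^{-s^2}\le1/32$.

In setting (b), take $s=\lceil\sqrt{64+2\ln N}\,\rceil$ and $k_0=\lfloor\varepsilon m_0\rfloor$. We have $e^{s^2/2}\ge2^{35}N$ and $e^{s^2/2}\ge s^2$. Hence $me^{-s^2}\le\varepsilon m_0$, and (G2) always holds.

In both settings $s^2=O(\log N)$. Each vertex is good with probability at least $15/16$, and each edge arrives during the warm-up with probability at most $\varepsilon$.

Fix an edge $uv$, and suppose that it arrives after the warm-up. Let $a\ge b$ be the final loads of its endpoints. Lemma 4 gives $a+b\ge1+8\eta ab$. In particular $a+b\ge1$, so $a(1-a)+b(1-b)\le2ab$. By Lemma 5,
$$2(\alpha_u+\alpha_v)\ge1-\varepsilon+4\eta ab+S(u)+S(v).$$

If $a<7/8$, then $ab\ge a(1-a)\ge7/64$, so $4\eta ab\ge4\varepsilon$. If $a\ge7/8$ and both endpoints are good, Lemma 7 gives $S(u)+S(v)\ge4\varepsilon$.

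With probability at least $7/8-\varepsilon\ge3/4$, the edge arrives after the warm-up and both endpoints are good. Since shares are always nonnegative,
$$2\,\mathbb E[\alpha_u+\alpha_v]\ge(1-\varepsilon)^2+\tfrac34\cdot4\varepsilon\ge1+\varepsilon .$$
Summing over the edges of a maximum matching gives $\mathbb E[\mathrm{ALG}]\ge(1/2+2^{-36}/s^2)\,\mathrm{OPT}(G)$. ∎

## 5 Hardness for fractional matching in random order

We prove the hardness for fractional algorithms that may use randomization. This includes all randomized matching algorithms.

We first explain the idea. The adversarial instance of [7] reveals a half graph in $L$ stages. To imitate this order, one can replace each vertex by a large block and make each stage a constant factor sparser than the previous one. A few edges of every stage then arrive too early. This is a real problem, because the algorithm needs only about a $1/L$ fraction of each stage and can select edges that are about $\log L$ stages early.

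We therefore let each vertex move along the half graph by a hidden random walk with occasional long jumps. An edge that looks very early is then most likely evidence of a coming jump. Such a jump makes the endpoint valuable later, which cancels the benefit of taking the edge.

Let $L$ be a sufficiently large integer, and put $B=4^L$. The graph has sides $U$ and $W$ with $2LB$ vertices each. On each side, $B$ vertices start at each of the positions $-1,-2,\dots,-2L$. The *position* of vertex $v$ at stage $r\in\{0,\dots,L\}$ is
$$g_v(r)=g_v(0)+X_{v,1}+\dots+X_{v,r}.$$
The *jumps* $X_{v,j}$ are independent and have the distribution
$$\mu(x)=\frac{x^{-4}}{2\zeta(3)}\quad(x=1,2,\dots),\qquad \mu(0)=1-\frac{\zeta(4)}{2\zeta(3)},$$
where $\zeta$ is the Riemann zeta function. A jump has mean $1/2$ and second moment $\zeta(2)/(2\zeta(3))<3/4$. Its variance is thus below $1/2$.

For $u\in U$ and $w\in W$, define the *crossing stage*
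$$\tau(u,w)=\min\{r\le L: g_u(r)+g_w(r)\ge0\},$$
with $\tau(u,w)=\infty$ if there is no such stage. Note that $\tau(u,w)\ge1$. Given all positions, each pair $uw$ is independently an edge with probability
$$p(u,w)=4^{-\tau(u,w)}.$$

Each edge receives an independent uniform time in $[0,1]$, and the edges are presented in order of time. The algorithm sees neither the times nor the jumps. Put $t_0=0$ and $t_r=4^r/B$ for $1\le r\le L$. *Stage $r$* is the time interval $(t_{r-1},t_r]$.

Let $H_r$ be the graph of edges with time at most $t_r$. Given the positions,
$$\Pr[uw\in H_r]=4^{\,r-\tau(u,w)}/B. \tag{4}$$
Let $\mathrm{OPT}_r=\mathrm{OPT}(H_r)$, and let $\mathrm{ALG}_r$ be the total weight that the algorithm gives to $H_r$.

**Lemma 8.** *If an algorithm is $c$-competitive on all bipartite graphs with sides $U$ and $W$, then*
$$c\sum_{r=1}^L\mathbb E[\mathrm{OPT}_r]\le\sum_{r=1}^L\mathbb E[\mathrm{ALG}_r].$$

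*Proof.* Conditioned on the edge set of $H_r$, its edges arrive in uniformly random order. Up to time $t_r$, the algorithm behaves exactly as it would if $H_r$ were the entire input. Hence $\mathbb E[\mathrm{ALG}_r]\ge c\,\mathbb E[\mathrm{OPT}_r]$ for every $r$. ∎

### 5.1 Assignment of stage values and cover weights

An edge $e$ that arrives in stage $r$ gets the *stage value* $b(e)=L-r+1$. Then
$$\sum_r\mathrm{ALG}_r=\sum_eb(e)\,x_e.$$
A vertex $v$ gets the *cover weight* $y_v=g_v(L)$, which may be negative. Since loads lie in $[0,1]$,
$$\sum_{uw}x_{uw}(y_u+y_w)\le\sum_vy_v^+, \tag{5}$$
where $y^+=\max\{y,0\}$.

We cannot ensure that $y_u+y_w\ge b(uw)$ for every edge. Instead, we show that this holds in conditional expectation, up to an additive constant.

Call a set of vertices *spread* if, at each stage $1,\dots,L$, no position holds more than $2B$ of its vertices from one side. Fix a pair $uw$ and a time $t$ in stage $r$. Let $\mathcal F$ consist of:

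- all jumps of all vertices other than $u$ and $w$;
- the jumps of $u$ and $w$ in stages before $r$;
- all edges that arrive before $t$, together with their times;
- the fact that $uw$ arrives at time $t$;
- the random bits of the algorithm.

The weight $x_{uw}$ is determined by $\mathcal F$.

**Lemma 9.** *There is an absolute constant $C_0$ such that, if the vertices other than $u$ and $w$ are spread, then*
$$\mathbb E[\,b(uw)-y_u-y_w\mid\mathcal F\,]\le C_0.$$

*Proof.* All probabilities in this proof are conditioned on $\mathcal F$. The hidden jumps form the vector $\Xi=(X_{u,j},X_{w,j})_{r\le j\le L}$.

*The conditional distribution.* By Bayes' rule, the probability of $\Xi$ is proportional to its prior probability times one factor for each pair containing $u$ or $w$. The factor of $uw$ is $p(u,w)$. Any other pair with edge probability $p$ contributes $p$ if it has arrived, and $1-tp$ if it has not.

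Suppose we increase $X_{u,j}$ by one. The factors of arrived pairs do not decrease. The factor of a pair $uw'$ that has not arrived changes only if its crossing stage drops to some $i\ge j$. In that case $g_u(i)+g_{w'}(i)=0$ after the increase. For each $i$, this holds for at most $2B$ vertices $w'$, by spreadness. The new factor of such a pair is
$$1-t4^{-i}\ge1-4^{r-i}/B\ge\exp(-2\cdot4^{r-i}/B),$$
and its old factor was at most one. The product of the factors other than $p(u,w)$ is therefore multiplied by at least
$$\exp\Bigl(-\sum_{i\ge j}4\cdot4^{r-i}\Bigr)\ge e^{-\lambda_j},\qquad\text{where }\lambda_j=6\cdot4^{r-j}.$$
The same argument applies to $X_{w,j}$. We conclude that
$$\Pr[\Xi]\ \propto\ p(u,w)\cdot\Phi(\Xi)\cdot\prod_{v\in\{u,w\}}\ \prod_{j=r}^L\mu(X_{v,j})\,e^{-\lambda_jX_{v,j}}, \tag{6}$$
for some coordinatewise nondecreasing function $\Phi\ge0$. Note that $\sum_{j\ge r}\lambda_j\le8$.

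*Jumps after the crossing.* Let $\sigma=\max\{\tau(u,w),r-1\}$. Since $uw$ is an edge, $\sigma\le L$. Define the *delay* $Q=\sigma-r$ and the *overshoot* $D=g_u(\sigma)+g_w(\sigma)\ge0$.

Condition further on $\sigma$ and on the jumps up to stage $\sigma$. This fixes $p(u,w)$. By (6), the remaining jumps follow a product distribution reweighted by a nondecreasing function. In the product distribution, a jump of stage $j$ has mean
$$\frac{\mathbb E_\mu[Xe^{-\lambda_jX}]}{\mathbb E_\mu[e^{-\lambda_jX}]}\ge\mathbb E_\mu[X-\lambda_jX^2]\ge\tfrac12-\lambda_j .$$
By Harris's inequality, the reweighting does not lower this mean. The conditional expectation of $y_u+y_w$ is thus at least $D+(L-\sigma)-16$. Therefore
$$\mathbb E[b(uw)-y_u-y_w]\le17+\mathbb E[(Q-D)^+]. \tag{7}$$

*A long delay with a small overshoot is unlikely.* Let $E_q$ be the event that $Q=q$ and $D\le q$. We claim that
$$\Pr[E_q]\le128\,q^{-3}\quad\text{for all }q\ge q_0, \tag{8}$$
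where $q_0$ is an absolute constant.

Put $j_0=r+\lceil q/2\rceil$. Call the jumps of $u$ and $w$ in stages $j_0,\dots,r+q$ *late*. There are at most $2q$ late jumps, and their stages satisfy $\lambda_j\le6\cdot2^{-q}$.

To each $\Xi\in E_q$ we assign $q^5$ distinct *images*, each obtained by increasing one late jump. Such an increase lowers neither $\Phi$ nor $p(u,w)$. There are two cases.

- **Some late jump is at least $q^5$.** Choose one such jump and increase it by any $d\in\{1,\dots,q^5\}$. The jump at most doubles, so by (6) the probability is multiplied by at least
$$\tfrac1{16}\exp(-6\cdot2^{-q}q^5).$$

- **All late jumps are smaller than $q^5$.** The jumps in stages $j_0+1,\dots,r+q$ then sum to at most $q^6$. Increase $X_{u,j_0}$ by any $d\in\{q^6+1,\dots,q^6+q^5\}$. The pair now crosses by stage $j_0$, so $p(u,w)$ grows by a factor of at least $4^{\lfloor q/2\rfloor}\ge2^{q-1}$. The new jump is at most $3q^6$. By (6), the probability is multiplied by at least
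$$2^{q-1}\cdot\frac{(3q^6)^{-4}}{2\zeta(3)}\cdot\exp(-12\cdot2^{-q}q^6).$$

For $q\ge q_0$, both multipliers are at least $1/32$.

Conversely, a vector $\Xi\in E_q$ can be recovered from one of its images, the identity of the changed jump, and the value $D\in\{0,\dots,q\}$. Indeed, $D$ determines the sum of all hidden jumps up to stage $r+q$. So every vector is an image of at most $2q(q+1)\le4q^2$ members of $E_q$. Double counting gives $q^5\Pr[E_q]/32\le4q^2$, which is (8).

Finally, (8) gives $\mathbb E[(Q-D)^+]\le q_0+128\sum_{q\ge q_0}q^{-2}$. Together with (7), this proves the lemma. ∎

**Lemma 10.** *Every algorithm satisfies $\sum_{r=1}^L\mathbb E[\mathrm{ALG}_r]\le B\,(L^2/4+O(L))$.*

*Proof.* Fix a side and a stage. The number of vertices at a given position is a sum of independent indicators with mean at most $B$. By Chebyshev's inequality, it exceeds $2B$ with probability at most its mean divided by $B^2$. These means sum to $2LB$ over all positions. So the whole vertex set fails to be spread with probability at most $4L^2/B$.

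We always have $\sum_ex_e\le2LB$ and $b(uw)-y_u-y_w\le5L$. For a pair $uw$, apply Lemma 9 when the other vertices are spread, and use the bound $5L$ otherwise. This is valid because $x_{uw}\ge0$, and both $x_{uw}$ and the spreadness condition are determined by $\mathcal F$. Summing over all pairs gives
$$\mathbb E\sum_{uw}x_{uw}\bigl(b(uw)-y_u-y_w\bigr)\le C_0\cdot2LB+5L\cdot2LB\cdot\frac{4L^2}B=O(LB).$$

Let $T$ be a sum of $L$ independent jumps. Then
$$\mathbb E\sum_vy_v^+\le2B\sum_{i\ge1}\mathbb E(T-i)^+\le B\,\mathbb E[T^2]\le B\,(L^2/4+L/2).$$
Combining these two estimates with (5) proves the lemma. ∎

### 5.2 The optimum after each stage

A pair that crosses in stage $r$ belongs to $H_r$ with probability only $1/B$. We show that this sparsity costs the optimum only $O(B)$ in total.

**Lemma 11.** *For every $r\in\{1,\dots,L\}$, we have $\mathbb E[\mathrm{OPT}_r]\ge(r-10)B$.*

*Proof.* We may assume $r>10$. Define the *delayed position*
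$$h_v=\min_{0\le q\le r}\bigl(g_v(r-q)+q\bigr).$$
It satisfies $g_v(0)\le h_v\le g_v(0)+r\le r-1$.

Suppose that $h_u+h_w=d\ge0$, and let $q=\lfloor d/2\rfloor\le r-1$. Then $g_u(r-q)+g_w(r-q)\ge d-2q\ge0$, so $\tau(u,w)\le r-q$. By (4), given the positions,
$$\Pr[uw\in H_r]\ge2^{d-1}/B. \tag{9}$$

*Distribution of the delayed positions.* The variable $Z=h_v-g_v(0)$ lies in $[0,r]$. It equals
$$\sum_{j\le r}X_{v,j}-\max_{0\le q\le r}\ \sum_{r-q<j\le r}(X_{v,j}-1).$$
Kingman's bound gives $\mathbb EZ\ge(r-1)/2$.

For an integer $y\in[-L,L]$, let $n(y)$ count the vertices of a fixed side with $h_v>y$. Since $Z-y-1\le2L$,
$$\mathbb E\,n(y)=B\,\mathbb E(Z-y-1)^+\ge B\Bigl(\frac{r-3}2-y\Bigr).$$
The variance of $n(y)$ is at most $2LB$. By Chebyshev's inequality and a union bound, with probability at least $1-48L^2/B$ both sides satisfy $n(y)\ge B(r/2-2-y)$ for all such $y$. Fix positions with this property.

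Sort the sides as $u_1,u_2,\dots$ and $w_1,w_2,\dots$ by nonincreasing delayed position. For $i\le LB$ we have $h_{u_i}\in[-L,L]$ and $i>n(h_{u_i})$. Hence $h_{u_i}>r/2-2-i/B$. The same holds on the other side, so
$$h_{u_i}+h_{w_j}>r-4-\frac{i+j}B\qquad\text{for }i,j\le LB. \tag{10}$$

*Excluding small vertex covers.* Suppose that $H_r$ has a vertex cover of size at most $(r-9)B$. Choose nonnegative integers $a,b$ with $a+b=(r-9)B$ such that the cover has at most $a$ vertices in $U$ and at most $b$ in $W$. Then there are sets $I\subseteq\{1,\dots,a+B\}$ and $J\subseteq\{1,\dots,b+B\}$, each of size $B$, with no edge $u_iw_j$ in $H_r$ for $i\in I$ and $j\in J$.

Fix $a,b,I,J$, and put $\delta_i=(a+B-i)/B$ and $\delta'_j=(b+B-j)/B$. By (10), $h_{u_i}+h_{w_j}>3+\delta_i+\delta'_j$. By (9), the pair $u_iw_j$ lies in $H_r$ with probability at least $4\cdot2^{\delta_i+\delta'_j}/B$.

Let $P=\sum_{i\in I}2^{\delta_i}$ and $P'=\sum_{j\in J}2^{\delta'_j}$. Both sums are at least $B$. So the probability that all these pairs are absent is at most
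$$\exp(-4PP'/B)\le e^{-2P}\,e^{-2P'}.$$

For each integer $k\ge0$, at most $B$ indices $i$ have $\delta_i\in[k,k+1)$. Consequently,
$$\sum_{|I|=B}e^{-2P}\le\frac1{B!}\Bigl(B\sum_{k\ge0}e^{-2^{k+1}}\Bigr)^B\le(0.16\,e)^B\le2^{-B}.$$
The same bound holds for the sum over $J$. There are at most $LB$ choices of $(a,b)$, so a small cover exists with probability at most $LB\cdot4^{-B}$.

For large $L$, the two failure probabilities sum to at most $1/L$. By Kőnig's theorem,
$$\mathbb E[\mathrm{OPT}_r]\ge(1-1/L)(r-9)B\ge(r-10)B. \qquad ∎$$

We finish with the hardness theorem, which we restate.

**Theorem 2.** *There is a constant $C$ such that, for every $N\ge2$, no randomized or fractional matching algorithm is $(1/2+C/\log N)$-competitive on bipartite graphs with at most $N$ vertices and at most $N$ edges.*

*Proof.* For bounded $N$, it suffices to choose $C$ large enough that the ratio exceeds one. Otherwise, take the largest $L$ with $(4L\cdot4^L)^2\le N$, so that $L=\Theta(\log N)$. Every graph with sides $U$ and $W$ then has at most $N$ vertices and at most $N$ edges.

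By Lemmas 8, 10 and 11, a $c$-competitive algorithm satisfies
$$c\le\frac{L^2/4+O(L)}{L^2/2-10L}=\frac12+O(1/L).$$
The theorem follows for a sufficiently large $C$. ∎

**Remaining questions.** Our algorithm may give positive weight to an edge whose endpoint loads already sum to more than one. A union bound then does not show that both endpoints can be free at the same time, and we do not know how to round the algorithm. Whether integral algorithms attain $1/2+\Omega(1/\log n)$ remains open here. So does the optimal constant when $m$ is known exactly.

For vertex cover, the ratio $2$ is optimal in adversarial order [13]. It would be interesting to know whether this also holds in random order.

**AI methodology.** This paper was written by an AI model. The proofs use no computer calculations and have not been refereed.
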